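\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumitem,hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{label={\upshape(\arabic*)},leftmargin=2pc}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\Lg}{\mathcal{L}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\bS}{\boldsymbol{\Sigma}}
\newcommand{\bP}{\boldsymbol{\Pi}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of the Descriptive Main Gap Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

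\begin{abstract}
We give a short proof of the following theorem of Mangraviti and Motto Ros. If $\kappa^{<\kappa}=\kappa>2^{\aleph_0}$, then isomorphism between the $\kappa$-sized models of a countable complete theory has Borel rank at most $4\alpha$ when the theory is classifiable shallow of depth $\alpha$, and is not Borel when it is not classifiable shallow. The input from stability theory is the same as in the original proof. Everything else is reduced to two brief inductions and a pigeonhole principle for arbitrary sets of permutations. We use no Borel codes, no L\'opez-Escobar theorem, no Vaught transforms, and not even the Baire property of Borel sets. The non-Borel half of the theorem then extends to all regular $\kappa>2^{\aleph_0}$.
\end{abstract}

\maketitle

\section{Introduction}

\emph{Throughout, $T$ is a complete first-order theory with infinite models in a countable relational language $\Lg$. Products such as $2\alpha$ are ordinal products, so that $2\alpha=\alpha$ for limit $\alpha$.}

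\smallskip

A theory is \emph{classifiable} if it is superstable and has neither DOP nor OTOP. Shelah~\cite{Sh90} decomposed the models of such a theory along trees of small submodels. The theory is \emph{shallow} when these trees are well-founded, in which case their ranks are controlled by an ordinal called its \emph{depth}, and it is \emph{deep} otherwise. His Main Gap Theorem bounds the number of uncountable models of a classifiable shallow theory, and shows that every other theory has as many as possible.

Friedman, Hyttinen and Kulikov~\cite[Theorem 63]{FHK14} found the same dividing line in generalized descriptive set theory. For suitable uncountable $\kappa$, the isomorphism relation $\cong^\kappa_T$ between models of $T$ with domain $\kappa$ is $\kappa^+$-Borel exactly when $T$ is classifiable shallow. Mangraviti and Motto Ros made this quantitative. Write $B(\kappa,T)$ for the Borel rank of $\cong^\kappa_T$, with value $\infty$ if the relation is not $\kappa^+$-Borel.

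\begin{theorem}[Descriptive Main Gap Theorem, {\cite[Theorem 1.9]{MMR}}]\label{thm:main}
Suppose $\kappa^{<\kappa}=\kappa>2^{\aleph_0}$.
\begin{enumerate}
\item\label{main1} For $T$ classifiable shallow of depth $\alpha$, we have $B(\kappa,T)\leq 4\alpha$.
\item\label{main2} For all other $T$, we have $B(\kappa,T)=\infty$.
\end{enumerate}
\end{theorem}

Shelah had determined how much of the logic $\Lg_{\infty\kappa}$ is needed to distinguish the $\kappa$-sized models of $T$ (Theorem~\ref{thm:shelah} below). As in~\cite{FHK14,MMR}, we take these purely model-theoretic results as given. What must be proved is that Borel rank corresponds to quantifier rank. For a set $\Cl$ of structures on $\kappa$ closed under isomorphism, let $B(\kappa,\Cl)$ be the Borel rank of isomorphism on $\Cl$, and let $S(\kappa,\Cl)$ be the $\Lg_{\infty\kappa}$-Scott height of $\Cl$ (see Section~\ref{subsec:scott}).

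\begin{theorem}[{\cite[Theorem 4.11]{MMR}}]\label{thm:ranks}
Suppose $\kappa^{<\kappa}=\kappa>\omega$, and let $\Cl$ be as above.
\begin{enumerate}
\item\label{ranks1} If $S(\kappa,\Cl)<\kappa^+$, then $B(\kappa,\Cl)\leq 2S(\kappa,\Cl)$.
\item\label{ranks2} If $B(\kappa,\Cl)\neq\infty$, then $S(\kappa,\Cl)\leq\max\{B(\kappa,\Cl),1\}$.
\end{enumerate}
\end{theorem}

The only earlier proof we know of is that of~\cite{MMR}, which refines~\cite[Theorem 65]{FHK14}. For~\ref{ranks1}, it characterizes the Borel classes by games on labeled well-founded trees, turns the runs of an Ehrenfeucht--Fra\"iss\'e game into such a tree, and computes its rank \cite[Theorems 2.6 and 4.9]{MMR}. For~\ref{ranks2}, it starts from the generalized L\'opez-Escobar theorem, whose proof uses the Baire property to define Vaught transforms by infinitary formulas. That proof is then reworked to bound the ranks of the formulas. Finally, pairs of structures are coded as single structures in a larger language, and winning strategies are carried over to the codes \cite[Theorems 2.10, 2.14 and 4.8]{MMR}.

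Here Theorem~\ref{thm:ranks} is proved from the definitions, with none of these steps. Part~\ref{ranks1} is read off from the single identity~\eqref{eq:bf}. For part~\ref{ranks2}, suppose that a Borel set contains many copies of $\M$ while its complement contains many copies of $\N$. Write the set as a union of simpler ones, pass to a piece that still contains many copies of $\M$, make one back-and-forth step, and exchange the two structures. This lowers the Borel rank, and for open sets the situation is plainly impossible. The point is to let ``many'' mean \emph{everywhere nonmeager} rather than comeager. A suitable piece then exists for completely arbitrary unions, so nothing has to be known about Borel sets beforehand.

Several ideas are borrowed. The count behind~\ref{ranks1} is well known for countable structures (see the introduction of~\cite{CGH}), and it is also what the trees of~\cite{FHK14,MMR} encode. The use of category on the permutation group goes back to Vaught~\cite{Vau}. The closest precedent for our proof of~\ref{ranks2} is Hjorth's analysis of Polish group actions, as presented by Drucker~\cite[Section 3]{Dru}. There, an induction that exchanges two points shows that back-and-forth relations preserve Vaught transforms. Proposition~\ref{prop:separation} is a variant of that induction for uncountable $\kappa$, arranged so that the transforms and the Baire property drop out.

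Section~\ref{sec:gdst} fixes notation and proves the pigeonhole principle. Theorem~\ref{thm:ranks} is proved in Section~\ref{sec:ranks}, and Theorem~\ref{thm:main} in Section~\ref{sec:gap}. Section~\ref{sec:further} removes the hypothesis $\kappa^{<\kappa}=\kappa$ from Theorem~\ref{thm:main}\ref{main2} for regular $\kappa$.

\section{Generalized descriptive set theory}\label{sec:gdst}

Until Section~\ref{sec:further}, $\kappa$ is an uncountable cardinal with $\kappa^{<\kappa}=\kappa$. In particular, $\kappa$ is regular.

\subsection{Borel sets of structures}

In a topological space, $\bS^0_1$ is the class of open sets and $\bP^0_\delta$ is the class of complements of $\bS^0_\delta$ sets. For $1<\delta<\kappa^+$, a set is $\bS^0_\delta$ if it is a union of $\kappa$ sets from $\bigcup_{1\leq\xi<\delta}\bP^0_\xi$. Both $\bS^0_0$ and $\bP^0_0$ denote the clopen sets. These classes are preserved by continuous preimages. Together they form the least family that contains the open sets and is closed under complements and unions of size $\kappa$. Its members are the ($\kappa^+$-)\emph{Borel} sets, and the \emph{rank} of a Borel set is the least $\delta$ such that it lies in $\bS^0_\delta\cup\bP^0_\delta$.

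Let $\Mod^\kappa_\Lg$ be the set of $\Lg$-structures with domain $\kappa$. For $\gamma<\kappa$, let $\M\res\gamma$ be the substructure of $\M$ with domain $\gamma$. The \emph{logic topology} has as a basis the sets $\{\K\mid \K\res\gamma=\M\res\gamma\}$. We fix a subspace $\Cl\subseteq\Mod^\kappa_\Lg$ closed under isomorphism, the main example being the space $\Mod^\kappa_T$ of models of $T$. As in~\cite{MMR}, the rank $B(\kappa,\Cl)$ of the isomorphism relation is computed in $\Cl\times\Cl$, and $B(\kappa,T)=B(\kappa,\Mod^\kappa_T)$.

\subsection{Thick sets of permutations}

Let $P$ be the set of injective sequences $u\colon\gamma\to\kappa$ of length $\gamma<\kappa$, so that $|P|=\kappa$. The letters $t,u,v,w$ always denote elements of $P$. Let $S_\kappa$ be the set of permutations of $\kappa$, and put
\[
[u]=\{e\in S_\kappa\mid u\subseteq e\}.
\]
A set $F\subseteq S_\kappa$ is \emph{nowhere dense} if every $u$ has an extension $w$ with $[w]\cap F=\emptyset$. It is \emph{meager} if it is a union of $\kappa$ nowhere dense sets. The meager sets are closed under subsets and under unions of size $\kappa$.

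\begin{defin}
A set $H\subseteq S_\kappa$ is \emph{thick at $u$} if $H\cap[w]$ is nonmeager for every $w\supseteq u$.
\end{defin}

Thickness is preserved when $H$ is enlarged or $u$ is extended. The next lemma consists of the classical category arguments of Baire and Banach, with $\kappa$ in place of $\omega$. The sets $H_i$ in it are arbitrary.

\begin{lemma}\label{lem:thick}
\leavevmode
\begin{enumerate}
\item\label{thick1} $S_\kappa$ is thick at $\emptyset$.
\item\label{thick2} If $\bigcup_{i<\kappa}H_i$ is thick at $u$, then some $H_i$ is thick at some $u'\supseteq u$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{thick1} Let $w\in P$, and let $F_i$, $i<\kappa$, be nowhere dense. Using regularity, choose recursively $w_i\supseteq w\cup\bigcup_{j<i}w_j$ with $[w_i]\cap F_i=\emptyset$ and $i\in\dom w_i\cap\ran w_i$. Then $\bigcup_{i<\kappa}w_i$ is a permutation that lies in $[w]$ and in no $F_i$.

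\ref{thick2} Fix $i$ such that $H_i\cap[u]$ is nonmeager. Let $U$ be the union of all $[w]$ for which $H_i\cap[w]$ is meager. Since $|P|=\kappa$, the set $H_i\cap U$ is meager, so $[u]\setminus U$ cannot be nowhere dense. Thus there is $u'$ such that $[w]$ meets $[u]\setminus U$ for all $w\supseteq u'$. As $u'$ is comparable with $u$, we may assume $u'\supseteq u$. For $w\supseteq u'$ we have $[w]\not\subseteq U$, so $H_i\cap[w]$ is nonmeager.
\end{proof}

\section{Scott height and Borel rank}\label{sec:ranks}

\subsection{Back-and-forth relations}\label{subsec:scott}

The formulas of $\Lg_{\infty\kappa}$ are built from atomic ones by negation, conjunction of arbitrary sets of formulas, and existential quantification over blocks of fewer than $\kappa$ variables. Atomic formulas have quantifier rank $0$. Negation preserves the rank, conjunction takes the supremum, and a block of quantifiers adds $1$.

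Write $(\M,u)\equiv_\delta(\N,v)$ if $u$ and $v$ have the same length and satisfy, in $\M$ and $\N$ respectively, the same formulas of rank at most $\delta$. When $u=v=\emptyset$ we write $\M\equiv_\delta\N$. The \emph{Scott height} $S(\kappa,\Cl)$ is the least $\delta$ such that $\equiv_\delta$ coincides with isomorphism on $\Cl$, or $\infty$ if there is none.

Note that $(\M,u)\equiv_0(\N,v)$ says that $u(i)\mapsto v(i)$ is a partial isomorphism. The higher levels obey the standard Karp-style recursion (cf.~\cite[Chapter 9]{Vaa}), whose proof we recall.

\begin{lemma}\label{lem:bf}
Let $\delta>0$ and let $u,v$ have the same length. Then $(\M,u)\equiv_\delta(\N,v)$ if and only if, for every $\beta<\delta$, each $u'\supseteq u$ admits some $v'\supseteq v$ with $(\M,u')\equiv_\beta(\N,v')$, and each $v'\supseteq v$ admits such a $u'\supseteq u$.
\end{lemma}

\begin{proof}
Suppose, say, that $u'\supseteq u$ has no partner at level $\beta<\delta$. For each $v'\supseteq v$ of the same length as $u'$, choose a formula of rank at most $\beta$ that is true of $u'$ and false of $v'$. Take the conjunction of these formulas and of the inequalities between distinct variables, and existentially quantify the variables beyond the length of $u$. The result has rank at most $\delta$, and is true of $u$ and false of $v$.

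Conversely, assume the condition. It suffices to transfer atomic formulas and formulas $\exists\bar y\,\psi$ with $\psi$ of some rank $\beta<\delta$, since all formulas of rank at most $\delta$ are infinitary Boolean combinations of these. For atomic formulas, use $\beta=0$ and $u'=u$. If $\exists\bar y\,\psi$ holds of $u$, take $u'\supseteq u$ whose range contains the witnesses, and a partner $v'\supseteq v$ at level $\beta$. The corresponding entries of $v'$ are witnesses for $v$. The transfer from $v$ to $u$ is symmetric.
\end{proof}

\subsection{From Scott height to Borel rank}

\begin{prop}\label{prop:upper}
For $\delta<\kappa^+$ and $u,v$ of the same length, the set
\[
E_\delta(u,v)=\{(\M,\N)\in\Cl^2\mid(\M,u)\equiv_\delta(\N,v)\}
\]
is $\bP^0_{2\delta}$ in $\Cl^2$.
\end{prop}

\begin{proof}
We argue by induction on $\delta$. If $\gamma<\kappa$ contains the ranges of $u$ and $v$, then membership in $E_0(u,v)$ depends only on $\M\res\gamma$ and $\N\res\gamma$. Hence $E_0(u,v)$ is clopen. For $\delta>0$, Lemma~\ref{lem:bf} says that
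\begin{equation}\label{eq:bf}
E_\delta(u,v)=\bigcap_{\beta<\delta}\Biggl(\,\bigcap_{u'\supseteq u}\ \bigcup_{v'\supseteq v}E_\beta(u',v')\ \cap\ \bigcap_{v'\supseteq v}\ \bigcup_{u'\supseteq u}E_\beta(u',v')\Biggr),
\end{equation}
where $u'$ and $v'$ have equal length. All index sets have size at most $\kappa$. Each union is $\bS^0_{2\beta+1}$ by induction, and $2\beta+1<2(\beta+1)\leq2\delta$. So the intersection is $\bP^0_{2\delta}$.
\end{proof}

\subsection{From Borel rank to Scott height}

For $\M\in\Cl$ and $e\in S_\kappa$, let $\M^e\in\Cl$ be the structure for which $e\colon\M^e\to\M$ is an isomorphism. Call $A\subseteq\Cl$ \emph{thick at $(\M,u)$} if $\{e\in S_\kappa\mid\M^e\in A\}$ is thick at $u$.

\begin{prop}\label{prop:separation}
Let $1\leq\delta<\kappa^+$, and let $A$ be $\bS^0_\delta$ in $\Cl$. If $A$ is thick at $(\M,u)$ and $\Cl\setminus A$ is thick at $(\N,v)$, then $(\M,u)\not\equiv_\delta(\N,v)$.
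\end{prop}

\begin{proof}
We argue by induction on $\delta$, for all $A,\M,\N,u,v$ at once. Suppose that $(\M,u)\equiv_\delta(\N,v)$.

Let $\delta=1$. Pick $e\in[u]$ with $\M^e\in A$. Since $A$ is open, there is $\gamma<\kappa$, no smaller than the length of $u$, such that $A$ contains every $\K\in\Cl$ with $\K\res\gamma=\M^e\res\gamma$. Lemma~\ref{lem:bf} gives $v'\supseteq v$ with $(\M,e\res\gamma)\equiv_0(\N,v')$. For every $f\in[v']$ we then have $\N^f\res\gamma=\M^e\res\gamma$, hence $\N^f\in A$. This contradicts the thickness of $\Cl\setminus A$ at $(\N,v)$.

Let $\delta>1$, and write $A=\bigcup_{i<\kappa}A_i$ with $A_i\in\bP^0_{\delta_i}$ and $1\leq\delta_i<\delta$. By Lemma~\ref{lem:thick}\ref{thick2}, some $A_i$ is thick at $(\M,u')$ for some $u'\supseteq u$. Lemma~\ref{lem:bf} gives $v'\supseteq v$ with $(\N,v')\equiv_{\delta_i}(\M,u')$. The $\bS^0_{\delta_i}$ set $\Cl\setminus A_i$ contains $\Cl\setminus A$, so it is thick at $(\N,v')$, while its complement is thick at $(\M,u')$. This contradicts the induction hypothesis.
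\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ranks}]
\ref{ranks1} For $\delta=S(\kappa,\Cl)$, the isomorphism relation is $E_\delta(\emptyset,\emptyset)$. It is $\bP^0_{2\delta}$ by Proposition~\ref{prop:upper}.

\ref{ranks2} Let $\delta=\max\{B(\kappa,\Cl),1\}$, and let $\M,\N\in\Cl$ be nonisomorphic. The isomorphism class $A$ of $\M$ is a section of the isomorphism relation, so one of $A$ and $\Cl\setminus A$ is $\bS^0_\delta$. Every $\M^e$ lies in $A$ and no $\N^e$ does. By Lemma~\ref{lem:thick}\ref{thick1}, $A$ is thick at $(\M,\emptyset)$ and $\Cl\setminus A$ is thick at $(\N,\emptyset)$. Proposition~\ref{prop:separation}, applied to whichever of the two sets is $\bS^0_\delta$, gives $\M\not\equiv_\delta\N$.
\end{proof}

\section{The Descriptive Main Gap Theorem}\label{sec:gap}

We now state the only results that we use without proof. They are the ones quoted for the same purpose in~\cite[Theorems 5.1 and 5.2]{MMR}, and we follow the formulation and the references given there.

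\begin{theorem}[Shelah; Lascar]\label{thm:shelah}
Let $\kappa>2^{\aleph_0}$ be regular.
\begin{enumerate}
\item\label{sh1} If $T$ is classifiable shallow of depth $\alpha$, then $\alpha<\omega_1$, and any $\M,\N\in\Mod^\kappa_T$ with $\M\equiv_{2\alpha}\N$ are isomorphic.
\item\label{sh2} Otherwise, for each $\delta<\kappa^+$ there are nonisomorphic $\M,\N\in\Mod^\kappa_T$ with $\M\equiv_\delta\N$.
\end{enumerate}
\end{theorem}

In~\ref{sh1}, the countability of the depth is~\cite[Th\'eor\`eme 4.1]{Las}, and the rest is~\cite[Theorem XIII.1.5]{Sh90} combined with~\cite[Conclusion XII.5.14]{Sh90}. Part~\ref{sh2} comes from~\cite[Theorem XIII.1.8]{Sh90} for classifiable deep theories, and from~\cite[Main Conclusion 0.2]{Sh87} for unclassifiable ones.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\Cl=\Mod^\kappa_T$. If $T$ is classifiable shallow of depth $\alpha$, then $\cong^\kappa_T$ equals $E_{2\alpha}(\emptyset,\emptyset)$ by Theorem~\ref{thm:shelah}\ref{sh1}. Since $2\alpha<\kappa^+$ and $2(2\alpha)=4\alpha$, Proposition~\ref{prop:upper} shows that it is $\bP^0_{4\alpha}$. Thus $B(\kappa,T)\leq4\alpha<\omega_1$.

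For any other $T$, Theorem~\ref{thm:shelah}\ref{sh2} rules out $S(\kappa,\Cl)<\kappa^+$. Borel ranks are below $\kappa^+$, so Theorem~\ref{thm:ranks}\ref{ranks2} gives $B(\kappa,T)=\infty$.
\end{proof}

\section{Further results}\label{sec:further}

Because we never define a Borel set by a sentence of $\Lg_{\kappa^+\kappa}$, the negative half of the theorem does not depend on the hypothesis $\kappa^{<\kappa}=\kappa$. For an arbitrary regular $\kappa$, we keep the definitions of Section~\ref{sec:gdst}, so that the Borel sets are generated by \emph{all} open sets of the logic topology.

\begin{prop}\label{prop:regular}
Let $\kappa>2^{\aleph_0}$ be regular. If $\cong^\kappa_T$ is $\kappa^+$-Borel, then $T$ is classifiable shallow.
\end{prop}

\begin{proof}
The proof of Theorem~\ref{thm:main}\ref{main2} used $|P|=\kappa$ only in Lemma~\ref{lem:thick}\ref{thick2}, to see that $H_i\cap U$ is meager. We replace this step by the usual proof of the Banach category theorem.

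Let $W$ be the set of $\subseteq$-minimal $w$ such that $H_i\cap[w]$ is meager. The sets $[w]$ for $w\in W$ partition $U$. Write $H_i\cap[w]=\bigcup_{j<\kappa}F_{w,j}$ with each $F_{w,j}$ nowhere dense, and put $F_j=\bigcup_{w\in W}F_{w,j}$. Then $H_i\cap U=\bigcup_{j<\kappa}F_j$, so it suffices to show that each $F_j$ is nowhere dense. If $[t]$ meets $F_j$, then $t$ is comparable with some $w\in W$. Extend $t\cup w$ to $t'$ with $[t']\cap F_{w,j}=\emptyset$. Since $[t']\subseteq[w]$, it follows that $[t']\cap F_j=\emptyset$.
\end{proof}

\begin{remark}
Hyttinen, Moreno and V\"a\"an\"anen~\cite[Section 4]{HMV} had already shown, for all regular $\kappa>\omega$, that the isomorphism relation of an unclassifiable theory is not Borel. Their Borel sets are those generated by the product topology, which is coarser than the topology used here.
\end{remark}

\end{document}
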